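\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stand}[thm]{Standing Assumption}

\begin{document}

\title[The spectrum of naturally reductive spaces via Dirichlet energy]
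{The spectrum of naturally reductive homogeneous spaces via the Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agricola and Henkel described the Laplace-Beltrami spectrum of a compact
naturally reductive space by a generalized Freudenthal formula, and deduced the
spectrum of a family of canonical variations of normal homogeneous metrics. We
prove both theorems by computing the Dirichlet energy of a highest weight
eigenfunction. This takes one commutator and one trace. We do not identify the
Laplacian with a Casimir operator, and we use neither the Peter-Weyl theorem nor
normalized root vectors.

In a short second part, we obtain the spectrum of the Aloff-Wallach manifold
$W^{1,1}$ with multiplicities in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Laplacian $\Delta=d^*d$ of a closed Riemannian manifold has finite
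dimensional eigenspaces, and these are preserved by every isometry. On a
homogeneous space $G/K$, one may therefore hope to read off the eigenvalues from
the representations of $G$. For symmetric and standard normal homogeneous spaces
this is classical: the representation of highest weight $\lambda$ produces the
eigenvalue $(\lambda,\lambda+2\rho)$, see \cite{Wallach}.

An invariant metric $g$ on $G/K$ is \emph{naturally reductive} for the reductive
decomposition $\g=\k\oplus\m$ if $y\mapsto[x,y]_\m$ is a skew-symmetric
endomorphism of $\m$ for every $x\in\m$. Kostant \cite{Kostant} related such
metrics to invariant bilinear forms which need not be definite. Agricola and
Henkel extended the classical formula to these forms \cite[Thm.~2.10]{AH}. From
this they derived the spectrum of a normal homogeneous metric rescaled along $s$
commuting subgroups \cite[Thm.~2.23]{AH}. Our purpose is to give a simpler proof
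of these two theorems.

The earlier proofs known to us have three steps. First, $\Delta$ is identified
with an element of the enveloping algebra. Second, $L^2(G/K)$ is decomposed by
the Peter-Weyl theorem. Third, the Casimir element is shown to act by a scalar,
which is computed in a basis of normalized root vectors. In \cite{AH} the last
step is carried out one simple ideal at a time; it can be shortened by working
with dual bases of root spaces, as in \cite[Ch.~2]{Kac}. For the rescaled
metrics, \cite{AH} also constructs an isometry with a naturally reductive
quotient of a larger group, in the manner of D'Atri and Ziller \cite{DZ}, and
reaches the exceptional parameters by continuity. The closest earlier result is
due to Bettiol, Lauret and Piccione \cite[Thm.~2.4, Cor.~2.5]{BLP}. Building on
\cite{MU}, they treat the case $s=1$ without this isometry, by splitting the
Laplacian into two Casimir operators. The three steps above are the input of
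their argument. For Lie groups, see also \cite{GS}.

\medskip
This note has two parts. The first rests on the following observations.
\begin{enumerate}
\item An eigenvalue is the Dirichlet energy of any unit eigenfunction, so we may
choose this function to be a highest weight vector. The energy involves only
first derivatives and the dual metric.
\item If the dual metric is the image of an invariant tensor $q\in S^2\g$, the
energy of a highest weight vector is a term quadratic in $\lambda$ plus a trace.
The invariance of $q$ identifies this trace with the $2\rho$-term.
\end{enumerate}
The whole proof consists of Lemma \ref{lem:energy} and Theorem \ref{thm:main}.
The tensor $q$ is never inverted, so its signature and rank play no role. The two
theorems of \cite{AH} are then two choices of $q$ (Corollaries \ref{cor:natred}
and \ref{cor:variation}), and no parameter is exceptional. In Subsection
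\ref{subsec:kostant} we add a dual form of Kostant's theorem, which shows that a
suitable $q$ exists for every naturally reductive metric.

Several ideas are borrowed. Moving a lowering operator across a commutator is the
device of the classical computation \cite[Lem.~5.6.4]{Wallach}. Evaluating sums
of squares in a highest weight state is familiar from the theory of coherent
states \cite{DF}. The coefficients $t_i^{-1}-t_0^{-1}$ in Subsection
\ref{subsec:variation} appear in \cite{BB,GS,BLP,AH}, and the group $G\times H$
is the one used in \cite{AH}. Our contribution is the proof, not the formulas.

The second part treats $W^{1,1}=\SU(3)/S^1$. In \cite[Thm.~3.7]{AH} the
multiplicities are alternating sums of seven values of a partition function,
evaluated by computer. We replace these sums by two inequalities. Termonia
\cite{Termonia} handled the $3$-Sasaki metric with Young tableaux. According to
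\cite{AH}, Agricola, Cagliero and Henkel \cite{ACH} have solved the branching
problem for all classical series; we have not seen their paper and claim no
priority for this application.

\section{The spectrum of a metric induced by an invariant tensor}

Throughout, $G$ is a compact connected Lie group, $K$ is a closed subgroup, and
$M=G/K$ has base point $o=eK$. We use the following notation and textbook facts.
\begin{itemize}
\item A maximal torus and a choice of positive roots give the decomposition
$\g_\C=\n^-\oplus\t_\C\oplus\n^+$. We write $P$ for the projection onto $\n^-$
and $2\rho$ for the sum of the positive roots. Linear forms on $\t_\C$ are
extended by zero on $\n^\pm$.
\item $\widehat G$ is the set of classes of irreducible unitary representations
$(\varrho,V_\varrho)$, and $\widehat G_K$ consists of those with
$V_\varrho^K\neq0$. We abbreviate $d\varrho(x)v$ to $xv$.
\item Each $\varrho\in\widehat G$ has a highest weight $\lambda$ and a unit
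vector $v$ with $yv=\lambda(y)v$ for all $y\in\t_\C\oplus\n^+$
\cite[Ch.~V]{Knapp}. Since $\n^-$ lowers weights and distinct weight spaces are
orthogonal, $\n^-V_\varrho\perp v$.
\item For a Riemannian metric on $M$, the eigenspaces $E_\eta$ of $\Delta$ on
complex functions are finite dimensional, consist of smooth functions, and have
Hilbert sum $L^2(M)$. The set of eigenvalues is denoted by $\Sigma(M,g)$.
\end{itemize}

\subsection{The Freudenthal formula as a trace}

\begin{dfn}
An \emph{invariant tensor} is an $\Ad(G)$-invariant element $q\in S^2\g$, possibly
indefinite or degenerate. We write it as
\[
q=\sum_j\eps_j\,x_j\otimes x_j,\qquad x_j\in\g,\quad \eps_j=\pm1,
\]
and regard it as a complex bilinear form on $\g_\C^*$. For $\varrho\in\widehat G$
of highest weight $\lambda$, we set
\[
c_q(\varrho):=-q(\lambda,\lambda+2\rho).
\]
The minus sign is there because weights are imaginary on $\t$.
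\end{dfn}

\begin{lem}\label{lem:energy}
A unit highest weight vector $v\in V_\varrho$ satisfies
$\sum_j\eps_j\|x_jv\|^2=c_q(\varrho)$.
\end{lem}

\begin{proof}
For $y\in\g_\C$ we have $yv=\lambda(y)v+(Py)v$ and $(Py)V_\varrho\perp v$. In
particular $\langle yv,v\rangle=\lambda(y)$. As each $x\in\g$ acts by a
skew-Hermitian operator,
\begin{equation}\label{eq:commutator}
-\|xv\|^2=\langle x(xv),v\rangle
=\lambda(x)^2+\langle x(Px)v,v\rangle
=\lambda(x)^2+\lambda([x,Px]).
\end{equation}
Put $h=\sum_j\eps_j\lambda(x_j)x_j$. The invariance of $q$ says that
$\sum_j\eps_j([y,x_j]\otimes x_j+x_j\otimes[y,x_j])=0$. Applying $\lambda$ to the
first factor gives
\begin{equation}\label{eq:invariance}
[y,h]=\sum_j\eps_j\,\lambda([x_j,y])\,x_j\qquad\text{for all }y\in\g_\C.
\end{equation}
For $y\in\t_\C$ the right side vanishes, because $[x_j,y]\in\n^-\oplus\n^+$.
Hence $h\in\t_\C$. Now replace $y$ by $Py$ in \eqref{eq:invariance} and take the
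trace of both sides as linear maps of $y$. The left side is multiplication by
$\alpha(h)$ on $\g_{-\alpha}$ for $\alpha>0$, and zero on $\t_\C\oplus\n^+$. The
right side is a sum of maps of rank at most one. Thus
\[
2\rho(h)=\sum_j\eps_j\,\lambda([x_j,Px_j]).
\]
Summing \eqref{eq:commutator}, we obtain
$-\sum_j\eps_j\|x_jv\|^2=\lambda(h)+2\rho(h)=q(\lambda,\lambda+2\rho)$.
\end{proof}

\subsection{The spectrum of a naturally reductive space}

\begin{dfn}
An invariant tensor $q$ \emph{induces} the $G$-invariant Riemannian metric $g$ on
$M$ if the projection $\g\to\g/\k=T_oM$ maps $q$ to the dual metric
$\sum_ie_i\otimes e_i$, where $(e_i)$ is an orthonormal basis of $T_oM$.
\end{dfn}

\begin{thm}\label{thm:main}
If $q$ induces $g$, then
\[
\Sigma(G/K,g)=\{c_q(\varrho)\mid\varrho\in\widehat G_K\}.
\]
Each $\varrho$ contributes $\dim V_\varrho\cdot\dim V_\varrho^K$ to the
multiplicity of $c_q(\varrho)$.
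\end{thm}

\begin{proof}
The group $G$ acts unitarily on $L^2(M)$ by $(af)(p)=f(a^{-1}p)$, and $\g$ acts
on smooth functions by vector fields. These fields turn $q$ into a tensor field
on $M$, which is $G$-invariant because $q$ is $\Ad(G)$-invariant. It equals the
dual metric at $o$, hence everywhere. This means that
$|df|^2=\sum_j\eps_j|x_jf|^2$ for all $f\in C^\infty(M)$.

Each eigenspace $E_\eta$ is a sum of irreducible $G$-modules. Let $f$ be a unit
highest weight vector in one of them, of type $\varrho$. By Lemma
\ref{lem:energy},
\[
\eta=\int_M|df|^2=\sum_j\eps_j\|x_jf\|_{L^2}^2=c_q(\varrho).
\]
Consequently, a copy of $V_\varrho$ in $C^\infty(M)$ projects to zero in every
$E_\eta$ with $\eta\neq c_q(\varrho)$, and so lies in $E_{c_q(\varrho)}$.

It remains to count these copies. Evaluation at $o$ is an isomorphism
\[
\Hom_G(V_\varrho,C^\infty(M))\longrightarrow(V_\varrho^*)^K ,
\]
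whose inverse sends $\varphi$ to $v\mapsto(aK\mapsto\varphi(\varrho(a)^{-1}v))$.
So $\varrho$ occurs $\dim(V_\varrho^*)^K=\dim V_\varrho^K$ times.
\end{proof}

The first choice of $q$ gives the generalized Freudenthal formula
\cite[Thm.~2.10]{AH}.

\begin{cor}\label{cor:natred}
Let $g$ be a non-degenerate $\Ad(G)$-invariant symmetric bilinear form on $\g$.
Assume that $\g=\k\oplus\m$ orthogonally, with $g$ positive definite on $\m$. Put
$c_g(\varrho)=g(\lambda,\lambda+2\rho)$, where $g$ also denotes the Hermitian
extension of the form dual to $g|_\t$. Then
\[
\Sigma(G/K,g)=\{c_g(\varrho)\mid\varrho\in\widehat G_K\},
\]
and $\varrho$ contributes the multiplicity
$\dim V_\varrho\cdot\dim V_\varrho^K$.
\end{cor}

\begin{proof}
Let $q$ be the tensor dual to $g$. In an orthonormal basis adapted to
$\k\oplus\m$ it is $\sum_j\eps_jx_j\otimes x_j$ with $\eps_j=g(x_j,x_j)$. The
projection kills the terms in $\k$, so $q$ induces the metric. By invariance,
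$\t_\C$ is $g$-orthogonal to $\n^\pm$. Hence $q$ restricts on weights to the
bilinear form dual to $g|_\t$. Since weights are imaginary on $\t$, this gives
$c_q=c_g$.
\end{proof}

\begin{rem}
The theorem in \cite{AH} also asserts that $-C_g=-\sum_j\eps_jx_j^2$ acts on
$(V_\varrho^*)^K$ by the scalar $c_g(\varrho)$. We did not need this, but it
follows at once. On $V_\varrho$, the operator $-C_g$ commutes with $G$. By
Schur's lemma it is the scalar $\langle-C_gv,v\rangle$, which equals
$c_g(\varrho)$ by Lemma \ref{lem:energy}. On $V_\varrho^*$ it acts by the
transposed operator, hence by the same scalar.
\end{rem}

\subsection{Canonical variations of normal homogeneous metrics}
\label{subsec:variation}

\begin{stand}
In this subsection, $g$ is an $\Ad(G)$-invariant inner product on $\g$. The closed
subgroups $K,H_1,\dots,H_s$ commute pairwise and have pairwise orthogonal Lie
algebras, and the $H_i$ are connected. Let $\h_0$ be the orthogonal complement of
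$\k\oplus\h_1\oplus\dots\oplus\h_s$. For $t_0,\dots,t_s>0$, we equip $G/K$ with
the metric
\[
g_{\mathbf t}=t_0\,g|_{\h_0}+\dots+t_s\,g|_{\h_s}
\qquad\text{on }\ \m=\h_0\oplus\dots\oplus\h_s.
\]
\end{stand}

Let $H=H_1\times\dots\times H_s$, and let $\iota\colon H\to G$ be the
multiplication homomorphism. The group $G'=G\times H$ acts transitively on $G/K$
by $(a,h)\cdot bK=ab\,\iota(h)^{-1}K$, with isotropy group
\[
K'=\{(k\,\iota(h),h)\mid k\in K,\ h\in H\}.
\]
The action is isometric, because $\Ad(\iota(h))$ preserves $g$, $\k$ and every
$\h_i$. For $\varrho_0\in\widehat G$, we write $\varrho_0^{H,K}$ for the
representation of $H$ on $(V_{\varrho_0}^*)^K\cong(V_{\varrho_0}^K)^*$. The second
choice of $q$ gives \cite[Thm.~2.23]{AH}.

\begin{cor}\label{cor:variation}
Let $\varrho=\varrho_0\otimes\dots\otimes\varrho_s\in\widehat{G'}$, and let
$m(\varrho)$ be the multiplicity of $\varrho_1\otimes\dots\otimes\varrho_s$ in
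$\varrho_0^{H,K}$. Then $\dim V_\varrho^{K'}=m(\varrho)$. In particular, $\varrho$
is $K'$-spherical if and only if $m(\varrho)>0$, and then $\varrho_0$ is
$K$-spherical. For all $t_0,\dots,t_s>0$,
\[
\Sigma(G/K,g_{\mathbf t})=\left\{\frac{c_g(\varrho_0)}{t_0}
+\sum_{i=1}^s\Big(\frac1{t_i}-\frac1{t_0}\Big)c_{g|_{\h_i}}(\varrho_i)
\ \middle|\ m(\varrho)>0\right\},
\]
and $\varrho$ contributes the multiplicity $m(\varrho)\dim V_\varrho$.
\end{cor}

\begin{proof}
Let $q_\g\in S^2\g$ and $q_i\in S^2\h_i$ be dual to $g$ and $g|_{\h_i}$. On
$\g'=\g\oplus\h_1\oplus\dots\oplus\h_s$, consider the invariant tensor
\[
q=\frac1{t_0}\,q_\g\ \oplus\ \bigoplus_{i=1}^s\Big(\frac1{t_i}-\frac1{t_0}\Big)q_i.
\]
The projection $\g'\to T_oM=\m$ is $(x,y_1,\dots,y_s)\mapsto x_\m-\sum_iy_i$. It
maps $q$ to
\[
\frac1{t_0}\sum_{i=0}^sq_i+\sum_{i=1}^s\Big(\frac1{t_i}-\frac1{t_0}\Big)q_i
=\sum_{i=0}^s\frac{q_i}{t_i},
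\]
which is dual to $g_{\mathbf t}$. So Theorem \ref{thm:main} applies to $G'/K'$.
Both $\lambda$ and $\rho$ split along the factors of $G'$, hence $c_q(\varrho)$ is
the stated sum. Finally, let $W=V_{\varrho_1}\otimes\dots\otimes V_{\varrho_s}$.
Taking invariants first under $K$ and then under the diagonal copy of $H$, we get
\[
V_\varrho^{K'}=(V_{\varrho_0}^K\otimes W)^H=\Hom_H\big((V_{\varrho_0}^K)^*,W\big),
\]
and this space has dimension $m(\varrho)$.
\end{proof}

\begin{rem}
If some $H_i$ is not closed, the same proof works with its closure in $G'$ and the
same tensor $q$. The case $s=1$, $\h_1=\mathfrak{su}(2)$,
$t_0=(2\alpha\delta)^{-1}$, $t_1=\delta^{-2}$ is the formula of
\cite[Cor.~2.26]{AH} for positive homogeneous $3$-$(\alpha,\delta)$-Sasaki
manifolds.
\end{rem}

\subsection{Digression: A dual form of Kostant's theorem}\label{subsec:kostant}

The two theorems of \cite{AH} are now proved. To reach an arbitrary naturally
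reductive metric, Agricola and Henkel quote Kostant's theorem, which replaces $\g$
by the ideal $\m+[\m,\m]$ \cite[Rem.~2.1]{AH}. If degenerate tensors are allowed,
one can keep the given compact group, and need not ask whether the subgroup of
this ideal is closed. After dividing by the kernel, we may assume that $G$ acts
effectively, so that $\k$ acts faithfully on $\m$.

\begin{prop}
Every naturally reductive metric $g$ on $G/K$ is induced by an invariant tensor.
Its spectrum is therefore given by Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
We identify $\g^*=\k^*\oplus\m^*$. For $x,y\in\m$, put
$y^\flat=g(y,\cdot)\in\m^*$ and define $\xi_{x,y}\in\k^*$ by
$\xi_{x,y}(k)=g([k,x],y)$. By faithfulness, the $\xi_{x,y}$ span $\k^*$. The form
\[
R(x,y,z,w)=g([[x,y],z]_\m,w)=\xi_{z,w}([x,y]_\k)+g([x,y]_\m,[z,w]_\m)
\]
on $\m$ is skew in $x,y$ and in $z,w$. Its cyclic sum over $x,y,z$ vanishes by the
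Jacobi identity. Any such form is symmetric in the two pairs
\cite[Ch.~V, \S1]{KN}, so
\[
\xi_{z,w}([x,y]_\k)=\xi_{x,y}([z,w]_\k).
\]
Hence $Q\xi_{x,y}=[x,y]_\k$ and $Qy^\flat=y$ give a well-defined linear map
$Q\colon\g^*\to\g$, and $q(\zeta,\zeta')=\zeta'(Q\zeta)$ is symmetric. By
construction, $q$ is $\Ad(K)$-invariant and projects to the dual metric.

As $G$ is connected, it remains to check invariance under $x\in\m$, that is,
\[
\zeta'([x,Q\zeta])+\zeta([x,Q\zeta'])=0.
\]
For $\zeta,\zeta'\in\m^*$ this is natural reductivity. For $\zeta,\zeta'\in\k^*$ it
follows from $[\m,\k]\subset\m$. For $\zeta=y^\flat$ and $\zeta'\in\k^*$, the left
side is $\zeta'(Q\xi_{x,y})-\xi_{x,y}(Q\zeta')=0$.
\end{proof}

\section{The spectrum of the Aloff-Wallach manifold in closed form}

We take $G=\SU(3)$ with $g(x,y)=-\frac12\tr(xy)$, the circle
$K=\{\diag(u,u,u^{-2})\}$, and $H=\SU(2)$ in the upper left block. Let
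$\varrho_0(z_1,z_2)$ have highest weight $(z_1,z_2,0)$, with integers
$z_1\geq z_2\geq0$. Let $\varrho_1(z_3)$ be the irreducible representation of $H$
of dimension $2z_3+1$. On the weights of $G$, the form dual to $g$ is
$2\sum\lambda_i\mu_i-\frac23\sum\lambda_i\sum\mu_i$, and $2\rho=(2,0,-2)$. Together
with the same computation for $H$, this gives
\[
c_g(\varrho_0)=\tfrac43(z_1^2+z_2^2-z_1z_2+3z_1),\qquad
c_{g|_\h}(\varrho_1)=4z_3(z_3+1).
\]

\begin{thm}
The spectrum of $(W^{1,1},g_{t_0,t_1})$ consists of the numbers
\[
\eta(z_1,z_2,z_3)=\frac{\frac43(z_1^2+z_2^2-z_1z_2+3z_1)-4z_3(z_3+1)}{t_0}
+\frac{4z_3(z_3+1)}{t_1},
\]
where $z_1\geq z_2$ and $z_3$ run through the elements of $\N_0$ with
\begin{equation}\label{eq:range}
3\mid z_1+z_2,\qquad |z_1-2z_2|\leq3z_3\leq\min(z_1+z_2,\,2z_1-z_2).
\end{equation}
Each triple contributes the multiplicity
$\frac12(z_1-z_2+1)(z_1+2)(z_2+1)(2z_3+1)$. The first positive eigenvalue is
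$\min(12/t_0,\ 4/t_0+8/t_1)$.
\end{thm}

\begin{proof}
We use Weyl's branching law \cite[Thm.~9.14]{Knapp}: the $\U(3)$-module of highest
weight $(z_1,z_2,0)$ restricts to $\U(2)$ as the sum of the modules of highest
weight $(a,b)$ with integers $z_1\geq a\geq z_2\geq b\geq0$, each taken once. The
centre of $\U(3)$ acts with weight $z_1+z_2$. Hence $K$ acts on the summand
$(a,b)$ with weight $3(a+b)-2(z_1+z_2)$, while $H$ acts by $\varrho_1(z_3)$ with
$z_3=(a-b)/2$.

The summand is thus fixed by $K$ exactly when $N=(z_1+z_2)/3$ is an integer and
$(a,b)=(N+z_3,N-z_3)$. The interlacing condition then reads
\[
e:=|N-z_2|\ \leq\ z_3\ \leq\ \min(N,z_1-N)=:k,
\]
which is \eqref{eq:range}. Representations of $\SU(2)$ are self-dual, so
$m(\varrho)=1$ on this range and $m(\varrho)=0$ elsewhere. Corollary
\ref{cor:variation} and the dimension
$\frac12(z_1-z_2+1)(z_1+2)(z_2+1)$ of $\varrho_0(z_1,z_2)$ give the eigenvalues
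and their multiplicities.

Substitution shows that $c_g(\varrho_0)=4(k^2+ke+e^2+2k+e)\geq4z_3(z_3+2)$. If
$z_3\geq1$, it follows that $\eta\geq4/t_0+8/t_1$. If $z_3=0$, then $e=0$ and
$\eta=4k(k+2)/t_0$, which is zero or at least $12/t_0$. The two bounds are
attained at $(2,1,1)$ and $(2,1,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACH} I.~Agricola, L.~Cagliero, J.~Henkel, paper of 2026 on the spectra of
$3$-$(\alpha,\delta)$-Sasaki and Stiefel manifolds, as described in the
introduction of \cite{AH}.

\bibitem{AH} I.~Agricola, J.~Henkel, \emph{The Laplace-Beltrami spectrum on
naturally reductive homogeneous spaces}, arXiv:2503.21416.

\bibitem{BB} L.~B\'erard-Bergery, J.-P.~Bourguignon, \emph{Laplacians and
Riemannian submersions with totally geodesic fibres}, Illinois J. Math.
\textbf{26} (1982), 181--200.

\bibitem{BLP} R.~G.~Bettiol, E.~A.~Lauret, P.~Piccione, \emph{Full Laplace
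spectrum of distance spheres in symmetric spaces of rank one}, Bull. Lond. Math.
Soc. \textbf{54} (2022); arXiv:2012.02349.

\bibitem{DZ} J.~E.~D'Atri, W.~Ziller, \emph{Naturally reductive metrics and
Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. \textbf{18} (1979),
no.~215.

\bibitem{DF} R.~Delbourgo, J.~R.~Fox, \emph{Maximum weight vectors possess minimal
uncertainty}, J. Phys. A \textbf{10} (1977), L233--L235.

\bibitem{GS} C.~S.~Gordon, C.~J.~Sutton, \emph{Spectral isolation of naturally
reductive metrics on simple Lie groups}, Math. Z. \textbf{266} (2010), 979--995.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{Knapp} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry},
Vol.~I, Interscience, 1963.

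\bibitem{Kostant} B.~Kostant, \emph{On differential geometry and homogeneous
spaces I, II}, Proc. Nat. Acad. Sci. USA \textbf{42} (1956), 258--261, 354--357.

\bibitem{MU} H.~Mut\^o, H.~Urakawa, \emph{On the least positive eigenvalue of
Laplacian for compact homogeneous spaces}, Osaka J. Math. \textbf{17} (1980),
471--484.

\bibitem{Termonia} P.~Termonia, \emph{The complete $\mathcal N=3$ Kaluza Klein
spectrum of 11D supergravity on $AdS_4\times N^{010}$}, arXiv:hep-th/9909137.

\bibitem{Wallach} N.~R.~Wallach, \emph{Harmonic analysis on homogeneous spaces},
Marcel Dekker, 1973.

\end{thebibliography}

\end{document}
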